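\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Quasisymmetrically homogeneous continua]{Quasisymmetrically homogeneous plane continua are quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continua on which the quasisymmetric self-maps act transitively. The main result is that a nondegenerate plane continuum has this property exactly when it is a quasicircle. This extends a theorem of Bishop from curves to continua, and from biLipschitz to quasisymmetric maps. The proof rests on two facts about doubling metrics. A quasisymmetrically homogeneous Jordan curve of Nagata dimension $1$ is linearly connected, and the pseudo-arc is never quasisymmetrically homogeneous. An example shows that the second fact fails without doubling.
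\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric space $X$ is {\em quasisymmetrically homogeneous} if any point of $X$ can be sent to any other by a quasisymmetric homeomorphism of $X$ onto itself. Asking for biLipschitz homeomorphisms gives the stronger notion of a {\em biLipschitz homogeneous} space. We put no common bound on the distortion of these maps. When $X$ lies in the plane, we do not ask that they extend to the plane.

Every quasicircle is quasisymmetrically homogeneous, as one sees by conjugating the rotations of the round circle. Topology alone allows other homogeneous plane continua, namely the pseudo-arc \cite{Bing} and the circle of pseudo-arcs \cite{BJ}. Bishop \cite{Bi} proved that a biLipschitz homogeneous Jordan curve in the plane is a quasicircle. His theorem leaves two questions. Can a biLipschitz homogeneous plane continuum fail to be a curve, for instance by being a pseudo-arc? Can a quasisymmetrically homogeneous plane curve fail to be a quasicircle? As far as we know both have remained open, and we believe that the first goes back to \cite{Bi}. Our main theorem answers both in the negative.

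\begin{theorem}\label{main}
A nondegenerate continuum in $\R^2$ is quasisymmetrically homogeneous if and only if it is a quasicircle.
\end{theorem}

\begin{corollary}\label{compacta}
Each component of a biLipschitz, or just quasisymmetrically, homogeneous compact subset of $\R^2$ is a point or a quasicircle.
\end{corollary}

The method comes from Le Donne's paper \cite{LD} on translation-invariant distances on $\R$. If such a distance is not linearly connected, then some translation moves every point a long way along the line but only a short distance in the metric. Iterating this translation rolls the line into a discrete cylinder. A cover that witnesses Nagata dimension $1$ colors the cylinder in black and white, and the impossibility of a draw in the game of Hex gives a contradiction.

We use the same cylinder. However, we have no group, and a quasisymmetric map may change scales differently at different points. Most of our work goes into producing a substitute for the translation, and into showing that the cylinder cannot collapse.

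\subsection{Earlier contributions and remarks}
For maps defined on the whole sphere the problem is well understood. Erkama \cite{Er} showed that a Jordan curve that is homogeneous under quasiconformal maps of the sphere is a quasicircle. This was extended to continua in \cite{BE}, and compact sets were treated in \cite{MNP}. Those results concern maps that also act on the complement of the set, so they do not apply here.

Intrinsic biLipschitz homogeneity of curves was studied by Herron and Mayer \cite{HM}. Besides the theorem quoted above, Bishop \cite{Bi} constructed a biLipschitz homogeneous curve in $\R^3$ that is not linearly connected. Freeman and Herron \cite{FH} proved that any such curve has Assouad dimension at least $2$. These two lower bounds on dimension, in \cite{Bi} and \cite{FH}, rely on the fact that a biLipschitz map copies a shortcut to another point without changing its size. This is what fails for quasisymmetric maps.

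From topology we use the classification of Hoehn and Oversteegen \cite{HO}: a nondegenerate homogeneous plane continuum is a Jordan curve, a pseudo-arc, or a circle of pseudo-arcs.

\subsection{Terminology and further results}
Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f$ between metric spaces is {\em $\eta$-quasisymmetric} if
$$d(x,a)\le \lambda\, d(x,b)\quad\Longrightarrow\quad d(f(x),f(a))\le\eta(\lambda)\,d(f(x),f(b)).$$
A space is {\em doubling} if each ball is covered by boundedly many balls of half the radius. It is {\em linearly connected} if, for some $\lambda$, any two points $x,y$ lie in a connected set of diameter at most $\lambda d(x,y)$. A {\em quasicircle} is a quasisymmetric image of the round circle. By \cite{TV}, a metric Jordan curve is a quasicircle exactly when it is doubling and linearly connected. In the plane this agrees with the classical notion.

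We need Nagata dimension only in the following form, see \cite[Proposition 2.5]{LS}.

\begin{definition}[Nagata dimension at most $1$]\label{nagata}
A metric space has {\em Nagata dimension at most $1$} if there is $c_N\geq1$ with the following property. For each $r>0$, the space can be partitioned into black sets and white sets of diameter at most $c_Nr$, so that distinct sets of the same color are at distance at least $r$.
\end{definition}

The next theorem is the core of the paper, and Section \ref{curves} is devoted to it.

\begin{theorem}\label{thm curves}
A doubling, quasisymmetrically homogeneous Jordan curve has Nagata dimension $1$ if and only if it is a quasicircle.
\end{theorem}

The Nagata dimension never exceeds the Assouad dimension \cite{LR}. Hence, for compact curves, Theorem \ref{thm curves} contains the result of Freeman and Herron.

A continuum is {\em hereditarily indecomposable} if any two subcontinua that meet are nested. The pseudo-arc is an example. A subcontinuum $P$ of $K$ is {\em terminal} if each subcontinuum of $K$ that meets $P$ contains $P$ or is contained in $P$. The following result, proved in Section \ref{plane}, holds in particular in every $\R^n$.

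\begin{theorem}\label{thm terminal}
A doubling, quasisymmetrically homogeneous continuum has no nondegenerate subcontinuum that is both terminal and hereditarily indecomposable. In particular, it is neither a pseudo-arc nor a circle of pseudo-arcs.
\end{theorem}

In Section \ref{examples} we give the pseudo-arc a biLipschitz homogeneous metric. So the doubling assumption in Theorem \ref{thm terminal} cannot be removed.

\section{Linear connectedness of homogeneous curves}\label{curves}

One direction of Theorem \ref{thm curves} is known, because the Nagata dimension is a quasisymmetric invariant \cite{LS}. For the other direction we must prove linear connectedness. We first describe the plan.

\begin{proof}[Sketch of proof]
Let us say informally that a {\em loop} is an arc whose endpoints are very close compared with its diameter. A {\em fold} is a point near which there are loops at many consecutive scales.

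An extremal argument shows that any configuration on the curve can be copied densely along a short arc, with control on the scale of the copies. If there were long folds, repeated copying would pack too many separated points into one ball. Hence doubling forbids long folds.

Suppose that the curve is not linearly connected, so that it has loops. Since folds are short, some loop has no smaller loops nearby over a long range of scales. Near a copy of it we find many consecutive loops of comparable size. The pigeonhole principle then gives a homeomorphism $h$ that moves points very little, but carries them once around a loop.

The iterates of $h$ map a discrete cylinder into the curve, as in \cite{LD}. We color the cylinder using Definition \ref{nagata}. Either all its rows pass near one point, or the first row retraces itself. In both cases we find a long fold.
\renewcommand{\qedsymbol}{}
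\end{proof}

\subsection{Two lemmas on continua}
If $f$ is $\eta$-quasisymmetric, $A\subset B$, and $0<\diam B<\infty$, then
\begin{equation}\label{dist}
\frac{\diam f(A)}{\diam f(B)}\le\eta\left(\frac{2\diam A}{\diam B}\right),
\end{equation}
see \cite[Proposition 10.8]{He}. We shall apply this both to $f$ and to $f^{-1}$. For two sets that meet, we compare each with their union. In this way, bounded ratios of diameters remain bounded and small ratios remain small, quantitatively in terms of $\eta$.

Taking $B$ to be the whole space shows that the $\eta$-quasisymmetric self-homeomorphisms of a compact space are equicontinuous. The first lemma is a standard use of Baire's theorem, cf.\ \cite{MNP,Bi}.

\begin{lemma}\label{uniform}
Let $K$ be a quasisymmetrically homogeneous continuum. There is $\eta$ such that, for all $p,x\in K$, some homeomorphism $f$ of $K$ has $f(p)=x$, with $f$ and $f^{-1}$ both $\eta$-quasisymmetric. If $K$ is a Jordan curve, $f$ can be chosen to preserve the orientation.
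\end{lemma}

\begin{proof}
Let $H_n$ be the set of homeomorphisms $f$ of $K$ such that $f$ and $f^{-1}$ are $\eta_n$-quasisymmetric, where $\eta_n(\lambda)=n\max\{\lambda^n,\lambda^{1/n}\}$. Each $H_n$ is compact by the Arzel\`a--Ascoli theorem. Since $K$ is connected, every quasisymmetric homeomorphism of $K$ lies in some $H_n$, see \cite[Corollary 11.5]{He}.

Fix $p$. The closed sets $H_np$ cover $K$, so one of them has nonempty interior. Finitely many quasisymmetric images of that interior cover $K$. Thus $H_mp=K$ for some $m$, and the first assertion follows by composing two maps.

Let $K$ be a Jordan curve. Let $E^+$ and $E^-$ be the sets of points $f(p)$, where $f\in H_m$ preserves or reverses the orientation, respectively. They are closed and cover $K$, and $p\in E^+$. If $E^-\neq\emptyset$, then they meet, so some orientation-reversing quasisymmetric map fixes $p$. We precompose with it when needed.
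\end{proof}

We call the maps given by Lemma \ref{uniform} {\em basic}. We enlarge $\eta$ once, so that $\eta(\lambda)\ge\lambda$ and so that a composition of two basic maps or their inverses is $\eta$-quasisymmetric. A homeomorphism $f$ is {\em admissible} if $f$ and $f^{-1}$ are $\eta$-quasisymmetric for this new $\eta$. On a Jordan curve we also require that it preserve the orientation.

\begin{lemma}\label{tip}
There is $c\in(0,1)$, depending only on $\eta$, with the following property. Let $B\subset K$ be a nondegenerate continuum, and let $z_0,w\in B$ satisfy $d(z_0,w)=\diam B$. Then there are a continuum $A\subset B$ containing $w$, and a point $a\in A$ with $d(a,w)\ge\frac12\diam B$, such that for every admissible $f$ and every $0<s\le c\diam f(B)$ some $z\in f(B)$ satisfies
$$d(z,f(a))\le s\qquad\text{and}\qquad\dist(z,f(A))\ge cs.$$
\end{lemma}

\begin{proof}
Set $r_k=2^{-k-2}\diam B$ and $A_0=B$. Given a continuum $A_k$ containing $z_k$ and $w$, remove from it the open ball of radius $r_k$ about $z_k$. Let $A_{k+1}$ be the component of $w$ in what remains. By the boundary bumping theorem \cite[Chapter V]{Na}, it contains a point $z_{k+1}$ with $d(z_k,z_{k+1})=r_k$. The point $w$ is never removed, because $d(z_k,w)\ge 2r_0+2r_k$.

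Let $A=\bigcap_kA_k$ and $a=\lim z_k$. Then $a\in A$, $d(a,w)\ge2r_0$, and
$$r_k\le\dist(z_k,A)\le d(z_k,a)\le2r_k.$$
For admissible $f$, the numbers $s_k=d(f(z_k),f(a))$ therefore satisfy
$$s_{k-1}\le\eta(4)s_k\qquad\text{and}\qquad s_k\le\eta(2)\dist(f(z_k),f(A)).$$
They tend to $0$, and $s_0$ is comparable to $\diam f(B)$ by \eqref{dist}. Given $s<s_0$, take $z=f(z_k)$ for the first $k$ with $s_k\le s$. Then $\dist(z,f(A))\ge s/(\eta(2)\eta(4))$.
\end{proof}

\subsection{Copying a configuration along the curve}
For the rest of the section, $\Gamma$ is a doubling, quasisymmetrically homogeneous Jordan curve of diameter $D$. We identify it with $\R/\Z$. We lift $d$ to a pseudometric on $\R$, and we lift admissible maps to increasing homeomorphisms of $\R$. Intervals are compact.

For an interval $I=[u,v]$, we write $|I|=\delta(u,v)=\delta(v,u)$ for the diameter of its image in $\Gamma$. Then $\delta$ is a continuous metric on $\R$. For $0<r<D$, its closed ball $B_\delta(x,r)$ is an interval of diameter between $r$ and $2r$. Each interval $U=[u,v]$ has a {\em center}, by which we mean a point $x\in U$ with $\delta(u,x)=|U|/2$. Points outside $U$ have $\delta$-distance at least $|U|/2$ from a center.

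The {\em gap ratio} of a nondegenerate interval $I=[u,v]$ is
$$\gamma(I)=d(u,v)/|I|.$$
By \eqref{dist}, we have $\gamma(f(I))\le\eta(2\gamma(I))$ for admissible $f$. If $\Gamma$ is not linearly connected, then there are intervals for which $|I|$ and $\gamma(I)$ are both arbitrarily small.

Given $I=[p,q]$, choose for each $x\in\R$ a basic map $f_x$ with $f_x(p)=x$, and set
\begin{equation}\label{tau}
\tau(x)=|f_x(I)|.
\end{equation}
This is the scale of the copy of $I$ at $x$. By equicontinuity, $\inf\tau>0$, and $\sup\tau$ is small when $|I|$ is small. We make no assumption on the regularity of $\tau$.

\begin{lemma}\label{peak}
For each $\rho>0$ there is $x\in\R$ such that
\begin{enumerate}
\item $\tau\le2\tau(x)$ on $B_\delta(x,\rho\tau(x))$;
\item every interval $U$ contains a point $y$ with $\tau(y)\ge\min\left\{\frac{\tau(x)}2,\frac{|U|}{4\rho}\right\}$.
\end{enumerate}
\end{lemma}

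\begin{proof}
Call $x$ a {\em peak} if it satisfies (1). Start from any point $x_0$. As long as $x_j$ is not a peak, choose $x_{j+1}\in B_\delta(x_j,\rho\tau(x_j))$ with $\tau(x_{j+1})>2\tau(x_j)$. Since $\tau\le D$, the sequence ends at a peak. Moreover, $\delta(x_0,x_l)\le2\rho\tau(x_{l-1})$ for $l\geq1$.

Let $x$ be a peak at which $\tau$ is at most twice its infimum over all peaks. To check (2), start the sequence at a center of $U$. If it stays in $U$, its last point $y$ has $\tau(y)\ge\tau(x)/2$. Otherwise, let $x_l$ be its first point outside $U$. Then $|U|/2\le2\rho\tau(x_{l-1})$, and we take $y=x_{l-1}$.
\end{proof}

\begin{lemma}\label{spread}
There is $C_1\ge1$, depending only on $\eta$, such that for each $\eps\in(0,1)$ there is $\theta>0$ with the following property. For every interval $I=[p,q]$ there is an interval $J\ni p$ with
$$\theta|I|\le|J|\le\eps|I|,$$
such that each interval $U\subset J$ with $|U|\ge\eps|J|$ contains $g(p)$ for some admissible $g$ with
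$$|J|/\eps\le|g(I)|\le C_1|I|.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{peak} with a small $\rho<1/2$, to be chosen in terms of $\eps$ and $\eta$. Set $\sigma=\tau(x)$, $V=B_\delta(x,\rho\sigma)$, and $J=f_x^{-1}(V)$. The intervals $V$ and $f_x(I)$ meet, and the ratio of their diameters lies in $[\rho,2\rho]$. For small $\rho$, \eqref{dist} gives the bounds on $|J|$.

Let $U\subset J$ with $|U|\ge\eps|J|$. Then $|f_x(U)|\ge\eps'\rho\sigma$, where $\eps'\in(0,1)$ depends only on $\eps$ and $\eta$. Hence $f_x(U)$ contains a point $y$ with $\eps'\sigma/4\le\tau(y)\le2\sigma$. The map $g=f_x^{-1}f_y$ is admissible, and $g(p)\in U$.

The interval $f_y(I)$ meets $V$, and $|V|/|f_y(I)|\le8\rho/\eps'$. So $|J|\le\eps|g(I)|$ if $\rho$ is small. Finally, $f_y(I)\cup V\cup f_x(I)$ has diameter at most $5\sigma=5|f_x(I)|$, which gives $|g(I)|\le C_1|I|$.
\end{proof}

\subsection{Absence of long folds}

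\begin{definition}[Fold]
Let $C\ge2$ and let $M$ be a positive integer. A {\em $(C,M)$-fold} at $z\in\R$ is a sequence of intervals $I_0,\dots,I_M$ such that, for all relevant $j$,
$$\frac{|I_j|}C\le|I_{j+1}|\le\frac{|I_j|}2,\qquad I_j\subset B_\delta(z,C|I_j|),\qquad\gamma(I_j)\le\frac1M.$$
\end{definition}

\begin{proposition}\label{nofold}
For each $C$ there is $M$ such that $\Gamma$ has no $(C,M)$-fold.
\end{proposition}

\begin{proof}
Suppose that there are $(C,M)$-folds for all $M$. Let $c$ be the constant of Lemma \ref{tip}. Let $C_2$ be a constant, depending only on $C$ and $\eta$, that will be fixed below. Say that an interval $J$ with $0<|J|<D$ is {\em $(k,\eps)$-crowded} if:
\begin{enumerate}
\item[(i)] each interval $U\subset J$ with $|U|\ge\eps|J|$ contains an interval $W$ with $|W|\ge|U|/C_2$ and $\gamma(W)\le\eps$;
\item[(ii)] whenever $x\in J$ and $\eps|J|\le s\le|J|$, there are $k$ points of $\Gamma$ within distance $2s$ of $x$ that have distance at least $cs/2$ from one another and from $J\cap[x,\infty)$.
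\end{enumerate}
We prove by induction on $k$ that $(k,\eps)$-crowded intervals exist for all small $\eps>0$. For large $k$, property (ii) contradicts doubling.

\smallskip\noindent{\em The case $k=0$.}
Only (i) needs proof. Take a $(C,M)$-fold at $z$, with $M$ large in terms of $\eps$. Choose $I=[z,q]$ with $|I|=|I_1|$. Let $J$ be given by Lemma \ref{spread}, with $\eps/10$ in place of $\eps$.

Let $U\subset J$ with $|U|\ge\eps|J|$. The lemma gives a map $g$ such that $g(z)$ is within $\delta$-distance $|U|/10$ of a center of $U$. Thus $V=B_\delta(g(z),|U|/4)$ lies in $U$. The point $g(z)$ cuts $V$ into two parts of equal diameter. By \eqref{dist}, $g^{-1}(V)$ therefore contains a ball $B_\delta(z,r)$ with $r$ comparable to $|g^{-1}(V)|$, with constants depending only on $\eta$. We also have
$$\frac{\eps\theta}{4C_1}\le\frac{|V|}{|g(I)|}\le\frac\eps{10}.$$
So $\theta'|I|\le r\le|I|$, where $\theta'>0$ depends only on $\eps$ and $\eta$.

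If $M$ is large, there is a first index $j$ with $C|I_j|\le r$. Then $j\geq1$, so $|I_j|\ge r/C^2$, and $I_j\subset g^{-1}(V)$. The interval $W=g(I_j)$ lies in $U$. By \eqref{dist}, it satisfies $|W|\ge|U|/C_2$ for a suitable $C_2$, which we now fix. Moreover, $\gamma(W)\le\eta(2/M)\le\eps$.

\smallskip\noindent{\em From $k$ to $k+1$.}
Given $\eps$, set $\eps_2=c\eps/4$. We shall choose $\eps_1$ small in terms of $\eps$, and then $\eps_0$ small in terms of $\eps_1$. Let $J$ be $(k,\eps_0)$-crowded.

Apply (i) to an interval of diameter $|J|/(10C_1)$ that contains a center of $J$. We obtain $I=[p,q]$ with
$$\gamma(I)\le\eps_0,\qquad|I|\ge\frac{|J|}{10C_1C_2},\qquad B_\delta(p,2C_1|I|)\subset J.$$
Lemma \ref{spread}, applied to $I$ and $\eps_1$, gives an interval $J_1\subset J$. Every point of $J_1$ is within $\eps_1|J_1|$ of $g(p)$, for one of the maps $g$ provided by the lemma. The point $g(q)$ lies in $J$. It lies to the right of $J_1$, because $|g(I)|>|J_1|$. If $\eps_0$ is small, then
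$$d(g(p),g(q))\le\eta(2\eps_0)C_1|I|\le\eps_1|J_1|.$$
We conclude that
\begin{equation}\label{shadow}
\text{each point of $J_1$ is within $2\eps_1|J_1|$ of a point of $J$ to the right of $J_1$.}
\end{equation}

Next, take an interval of diameter $|J_1|/C_3$ containing a center of $J_1$, where $C_3$ is large in terms of $\eta$. Shrink it to an interval $B=[z_0,w]$ of the same diameter, with $d(z_0,w)=|B|$. Apply Lemma \ref{tip} to the arc $B$. The resulting continuum $A$ contains $I'=[a,w]$, and $|I'|\ge|B|/2$.

Lemma \ref{spread}, applied to $I'$ and $\eps_2$, gives an interval $J_2\ni a$. For each map $g$ that it provides, $g(B)$ meets $J_2$, and $|g(B)|$ is at most a constant depending on $\eta$ times $|B|$. Thus $J_2\cup g(B)\subset J_1$ if $C_3$ is large enough. The ratio $|J_2|/|J_1|$ is bounded below independently of $\eps_1$. So we can choose $\eps_1$, and then $\eps_0\leq\eps$, such that
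$$2\eps_1|J_1|\le c\eps|J_2|/4\qquad\text{and}\qquad\eps_0|J|\le\eps|J_2|.$$

We claim that $J_2$ is $(k+1,\eps)$-crowded. Property (i) is inherited from $J$. For (ii), let $x\in J_2$ and $\eps|J_2|\le s\le|J_2|$. Choose $g$ as above with $g(a)\in J_2$ and
$$\delta(x,g(a))\le\eps_2|J_2|\le cs/4.$$
We have $|g(B)|\ge|g(I')|\ge|J_2|/\eps_2\geq s/c$. By Lemma \ref{tip}, there is $z\in g(B)\subset J_1$ with
$$d(z,g(a))\le s\qquad\text{and}\qquad\dist(z,g(I'))\ge cs.$$
Since $g(I')$ contains $J_2\cap[g(a),\infty)$, the point $z$ has distance at least $3cs/4$ from $J_2\cap[x,\infty)$. By \eqref{shadow}, there is $v\in J\cap[x,\infty)$ with $d(v,z)\le cs/4$. Then
$$d(v,x)\le2s\qquad\text{and}\qquad\dist(v,J_2\cap[x,\infty))\ge cs/2.$$
Property (ii) for $J$ gives $k$ further points. They have distance at least $cs/2$ from $J\cap[x,\infty)$, which contains both $v$ and $J_2\cap[x,\infty)$. Together with $v$, they prove the claim.
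\end{proof}

\subsection{A substitute for the translation}
The map in the next lemma replaces the translation by a shortcut used in \cite{LD}. The pigeonhole step at the end of the proof is a quantitative relative of Effros' theorem \cite{Ef}.

\begin{lemma}\label{shift}
Assume that $\Gamma$ is not linearly connected. For every $\eps>0$ there are an increasing homeomorphism $h$ of $\R$ and a point $x$ such that $h(x)>x$, the number $t=\delta(x,h(x))$ is less than $\eps$, and
$$d(u,h(u))\le\eps t\qquad\text{whenever } d(u,x)\le t/\eps.$$
\end{lemma}

\begin{proof}
We use three constants, chosen in this order: $R\geq1$ depends only on $\eta$, the integer $n$ depends also on $\eps$ and on the doubling constant, and $\Lambda\geq2$ depends also on $n$.

\smallskip\noindent{\em Step 1: an isolated loop.}
Let $M$ be given by Proposition \ref{nofold} for $C=\max\{\Lambda,3R\}$. Choose $\kappa_0>0$ so small that the nondecreasing sequence $\kappa_{j+1}=\eta(2\kappa_j)$ has $\kappa_M\le\min\{1/M,1/(2n)\}$. Start from an interval $I_0$ with $\gamma(I_0)\le\kappa_0$ and $|I_0|$ very small. Given $I_j=[p_j,q_j]$, choose if possible an interval $I_{j+1}$ with
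\begin{equation}\label{descent}
I_{j+1}\subset B_\delta(p_j,R|I_j|),\quad\frac{|I_j|}\Lambda\le|I_{j+1}|\le\frac{|I_j|}2,\quad\gamma(I_{j+1})\le\kappa_{j+1}.
\end{equation}
If we reached $I_M$, we would have a $(C,M)$-fold at $p_M$. So the process stops at some $I=I_j=[p,q]$ with $j<M$.

\smallskip\noindent{\em Step 2: copies of comparable size.}
Define $\tau$ by \eqref{tau} for this $I$. Let $y_0$ be the point given by Lemma \ref{peak} with $\rho=10$, and set $\sigma=\tau(y_0)$. We may assume that $\sigma<\min\{\eps,D\}/20$. We claim that, for some $c_1\in(0,1)$ depending only on $\eta$,
\begin{equation}\label{gap}
y\in B_\delta(y_0,10\sigma)\ \text{ and }\ \tau(y)\ge\frac\sigma{40n}\quad\Longrightarrow\quad c_1\sigma\le\tau(y)\le2\sigma.
\end{equation}
The upper bound is part of Lemma \ref{peak}. It shows that $f_y(I)$ lies in $V=B_\delta(y_0,12\sigma)$, as does $f_{y_0}(I)$.

Consider $I'=f_{y_0}^{-1}f_y(I)$, which has $\gamma(I')\le\kappa_{j+1}$. We apply \eqref{dist} to subsets of $V$. It gives $I'\subset B_\delta(p,R|I|)$ for a suitable $R$, and $|I'|\ge|I|/\Lambda$ for a suitable $\Lambda$. It also gives $|I'|\le|I|/2$ if $\tau(y)<c_1\sigma$, for a suitable $c_1$. In that case $I'$ would satisfy \eqref{descent}, which is impossible. This proves \eqref{gap}.

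\smallskip\noindent{\em Step 3: many consecutive copies.}
We construct $y_0<y_1<\dots<y_n$, all with $c_1\sigma\le\tau(y_k)\le2\sigma$ and $d(y_0,y_k)\le2k\sigma/n$. Given $y_k$, consider an interval of diameter $\sigma/n$ whose left endpoint is $f_{y_k}(q)$. By Lemma \ref{peak}, it contains a point $y_{k+1}$ with $\tau(y_{k+1})\ge\sigma/(40n)$. We have
$$d(y_k,y_{k+1})\le\kappa_{j+1}\tau(y_k)+\sigma/n\le2\sigma/n.$$
Every point of $[y_0,y_{k+1}]$ is within $3\sigma$ of one of $y_0,\dots,y_k$, hence within $5\sigma$ of $y_0$. Thus $\delta(y_0,y_{k+1})\le10\sigma$, and \eqref{gap} applies to $y_{k+1}$. This completes the construction. Note that
$$c_1\sigma\le\delta(y_a,y_b)\le10\sigma\qquad\text{for }a<b.$$

\smallskip\noindent{\em Step 4: two copies almost agree.}
By \eqref{dist}, there is $R'$, depending only on $\eps$ and $\eta$, with the following property. If $P\subset\Gamma$ is the ball of radius $R'|I|$ about $p$, then each $f_{y_k}(P)$ contains the ball of radius $10\sigma/\eps$ about $y_k$.

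Measure distances in units of $|I|$ in the domain and in units of $\sigma$ in the target. Then the maps $f_{y_k}|_P$ take values in a common ball and have a common modulus of continuity. Both the radius and the modulus depend only on $\eps$ and $\eta$. Since $\Gamma$ is doubling, the number of such maps that are pairwise more than $c_1\eps\sigma$ apart in the uniform distance is bounded in terms of $\eps$, $\eta$, and the doubling constant. We take $n$ larger than this bound.

Then there are $a<b$ such that $f_{y_a}$ and $f_{y_b}$ are within $c_1\eps\sigma$ of each other on $P$. The map $h=f_{y_b}f_{y_a}^{-1}$ and the point $x=y_a$ have the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm curves}}
Assume that $\Gamma$ has Nagata dimension $1$ and is not linearly connected. For an arbitrary $M$ we shall produce a $(72,M)$-fold, contradicting Proposition \ref{nofold}. Take $\eps$ very small in terms of $M$, $c_N$, and $D$. Let $h$, $x$, and $t$ be given by Lemma \ref{shift}.

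Let $y$ be the first point after $x$ with $d(x,y)=12^{M+1}t$. Then $d(u,h(u))\le\eps t$ for all $u\in[x,y]$. Set
$$x_j=h^j(x)\qquad\text{and}\qquad P_j=[x_j,x_{j+1}]=h^j(P_0).$$
If all the points $x_j$ are at most $y$, they converge, and we choose $k$ with $|P_k|\le\eps t$. Otherwise, let $k$ be the last index with $x_k\le y$.

Subdivide $P_0$ by points $x_0=u_0<\dots<u_m=x_1$, with $m\geq2$, so finely that
$$\delta(h^j(u_i),h^j(u_{i+1}))\le\eps t\qquad\text{for all }i<m\text{ and }j\le k.$$
Consider the discrete cylinder
$$Z=\Z/(m+1)\Z\times\{0,\dots,k\},$$
triangulated as a Hex board \cite{Ga}. That is, two points are neighbors when they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. Define
$$F(i,j)=h^j(u_i),\qquad0\le i\le m.$$
A vertical step moves $F$ by at most $\eps t$, because $h$ is close to the identity on $[x,y]$. So does a horizontal step. For the step from $i=m$ to $i=0$, this is the inequality $d(x_{j+1},x_j)\le\eps t$. Hence the images of neighbors are at distance at most $2\eps t$.

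Take the black and white partition of Definition \ref{nagata} with $r=3\eps t$. Let $G$ be the graph whose vertices are the sets of the partition, two sets being joined if their distance is less than $r$. The image under $F$ of a triangle of $Z$ meets at most one black set and one white set. This is the reason why Hex has no draws, and here it says that $F$ induces a simplicial map from the triangulated cylinder to the graph $G$. Therefore the rows of $Z$ give closed walks in $G$ that are all freely homotopic.

\smallskip\noindent{\em Case 1: the rows are not null-homotopic.}
A row of diameter less than $r$ maps into an edge or a vertex. So $|P_k|>\eps t$, and $k$ is the last index with $x_k\le y$. Freely homotopic closed walks in a graph have the same cyclic reduction. Hence all the rows pass through a common vertex of $G$. It follows that every $P_j$ with $j\le k$ contains a point within $t+3c_N\eps t\le2t$ of $x$.

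For $1\le l\le M+1$, let $y_l$ be the first point after $x$ with $d(x,y_l)=12^lt$. Choose $j$ with $x_j\le y_l<x_{j+1}$, so that $1\le j\le k$, and set $Q_l=P_j$. Then $|Q_l|\ge12^lt-2t\ge12^lt/2$.

On the other hand, $P_{j-1}\subset[x,y_l]$ and $P_j=h(P_{j-1})$. So the whole interval $[x,x_{j+1}]$ stays within $12^lt+\eps t$ of $x$. Consequently,
$$\tfrac12\,12^lt\le|Q_l|\le3\cdot12^lt,\qquad Q_l\subset B_\delta(x,6|Q_l|),\qquad\gamma(Q_l)\le\eps.$$
Thus $Q_{M+1},\dots,Q_1$ is a $(72,M)$-fold at $x$.

\smallskip\noindent{\em Case 2: the rows are null-homotopic.}
The bottom row lifts to a closed walk $v_0,\dots,v_m,v_0$ in the universal covering tree of $G$, where consecutive vertices are equal or adjacent. Call an interval $[u_i,u_{i'}]$ {\em returning} if $v_i=v_{i'}$. Its endpoints then lie in one set of the partition, so they are at distance at most $3c_N\eps t$.

There is a returning interval of diameter at least $t/3$. If $v_m=v_0$, take $P_0$. Otherwise, let $i$ be the last index with $v_i=v_0$. Since we are in a tree, $v_{i+1}=v_m$. So $[u_0,u_i]$ and $[u_{i+1},u_m]$ are returning, and one of them has diameter at least $(t-\eps t)/2\geq t/3$.

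Every returning interval $W=[u_i,u_{i'}]$ with $|W|\ge4\eps t$ properly contains a returning interval of diameter at least $|W|/2$. Indeed, if the walk visits $v_i$ at an intermediate index, we split $W$ there and keep the larger part. If it does not, then $v_{i+1}=v_{i'-1}$, and we remove the first and the last step.

Repeating this, we get a nested sequence of returning intervals that ends with diameter less than $4\eps t$, each having at least half the diameter of the previous one. As $\eps$ is small, we can extract from it $W_0\supset\dots\supset W_M$ with
$$|W_0|\ge t/3\qquad\text{and}\qquad|W_j|/4\le|W_{j+1}|\le|W_j|/2.$$
Their gap ratios are at most $9c_N4^M\eps\le1/M$. They form a $(72,M)$-fold at any point of $W_M$.

\smallskip
Both cases are impossible for large $M$. Hence $\Gamma$ is linearly connected. Being doubling, it is a quasicircle by \cite{TV}. \qed

\section{Characterization of homogeneous plane continua}\label{plane}

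We first exclude the two exotic continua. Lemma \ref{tip} is again the tool that produces separated points.

\begin{proof}[Proof of Theorem \ref{thm terminal}]
Let $K$ be doubling and quasisymmetrically homogeneous. Suppose that $P\subset K$ is a nondegenerate continuum that is terminal and hereditarily indecomposable. Then every subcontinuum of $P$ is terminal in $K$, and so is its image under any homeomorphism of $K$.

Fix $p\in K$. Given a nondegenerate continuum $B\subset P$, take $A$ and $a$ from Lemma \ref{tip}, and an admissible $f$ with $f(a)=p$. We obtain nondegenerate terminal continua $A'=f(A)\subset B'=f(B)$ containing $p$. By equicontinuity, $\diam B'$ is as small as we wish when $\diam B$ is small.

So we can choose such pairs $A'_j\subset B'_j$, for $j=1,2,\dots$, with $\diam B'_{j+1}<\diam A'_j$. Since $A'_j$ is terminal and meets $B'_{j+1}$, we get
$$B'_1\supset A'_1\supset B'_2\supset A'_2\supset\cdots.$$
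Given $n$, take $s=c\diam B'_n$. For each $j\le n$, Lemma \ref{tip} gives $z_j\in B'_j$ with $d(z_j,p)\le s$ and $\dist(z_j,A'_j)\ge cs$. If $i<j$, then $z_j\in A'_i$, so $d(z_i,z_j)\ge cs$. For large $n$, this contradicts doubling.

The pseudo-arc is hereditarily indecomposable, and it is terminal in itself. The circle of pseudo-arcs is decomposed into terminal pseudo-arcs \cite{BJ}. This gives the last assertion.
\end{proof}

To apply Theorem \ref{thm curves} in the plane, we need a bound on the dimension. The idea of comparing an arbitrary point with an extreme one is taken from \cite{Bi}.

\begin{lemma}\label{porous}
A quasisymmetrically homogeneous continuum $K\subset\R^2$ has Nagata dimension at most $1$.
\end{lemma}

\begin{proof}
We show that $K$ is {\em porous}: for some $\alpha>0$, each disc of radius $r$ centered on $K$ contains a disc of radius $\alpha r$ that misses $K$. This suffices, because porous subsets of $\R^2$ have Assouad dimension less than $2$ by \cite{Lu}, and the Nagata dimension is at most the Assouad dimension by \cite{LR}.

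Suppose that $K$ is not porous. Then there are $x_i\in K$ and $r_i>0$ such that the sets
$$K_i=\{y\in\R^2:\ \|y\|\le1,\ x_i+r_iy\in K\}$$
converge to the closed unit disc in the Hausdorff distance. After a translation, we may assume that $K$ lies in the closed upper half-plane and contains the origin.

Choose admissible maps $f_i$ with $f_i(x_i)=0$, and let $\sigma_i$ be the diameter of $f_i(x_i+r_iK_i)$. By \eqref{dist}, the maps
$$K_i\ni y\mapsto f_i(x_i+r_iy)/\sigma_i$$
and their inverses have a common modulus of continuity. A subsequence converges to an embedding of the unit disc into the closed upper half-plane that sends the center to the origin. This contradicts the invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already noted that quasicircles are quasisymmetrically homogeneous. Conversely, let $K\subset\R^2$ be a nondegenerate quasisymmetrically homogeneous continuum. It is doubling, being a subset of the plane. By \cite{HO} and Theorem \ref{thm terminal}, it is a Jordan curve. By Lemma \ref{porous} and Theorem \ref{thm curves}, it is a quasicircle.
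\end{proof}

\begin{proof}[Proof of Corollary \ref{compacta}]
A homeomorphism that sends a point to another point of the same component preserves that component. So each component is quasisymmetrically homogeneous, and Theorem \ref{main} applies.
\end{proof}

\section{A pathological example}\label{examples}

Without the doubling assumption, biLipschitz homogeneity puts no restriction on the topology of a homogeneous compact space.

\begin{proposition}\label{remetrize}
Let $(K,d)$ be a compact metric space on which the homeomorphisms act transitively. There is a metric on $K$, inducing the same topology, for which the $4$-biLipschitz homeomorphisms act transitively.
\end{proposition}

\begin{proof}
Fix $p\in K$. By Effros' theorem \cite{Ef}, the map $f\mapsto f(p)$ from the Polish group of homeomorphisms of $K$ onto $K$ is open. Under a continuous open surjection from a completely metrizable space onto a Hausdorff space, every compact set is the image of a compact set \cite[Chapter IX, \S2]{Bo}. Hence there is a compact set $S$ of homeomorphisms with $Sp=K$. We may assume that $S$ is symmetric and contains the identity. Define
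$$d'(x,y)=\sup_{n\ge0}\ 2^{-n}\max_{g\in S^n}d(g(x),g(y)).$$
This is a metric with $d'\ge d$. It induces the same topology, because each $S^n$ is equicontinuous and the $n$-th term is at most $2^{-n}\diam K$. For $f\in S$ we have $S^nf\subset S^{n+1}$, so $d'(f(x),f(y))\le2d'(x,y)$. Thus the elements of $S$ are $2$-biLipschitz, and any two points are related by an element of $S^2$.
\end{proof}

In particular, the pseudo-arc has a biLipschitz homogeneous metric. By Theorem \ref{thm terminal}, no such metric is doubling.

\begin{remark}
Bishop's curve in $\R^3$ is doubling and biLipschitz homogeneous, but it is not a quasicircle. So Theorem \ref{main} does not extend to $\R^3$, and Theorem \ref{thm curves} shows that this curve has Nagata dimension at least $2$. We do not know whether a quasisymmetrically homogeneous Jordan curve of Nagata dimension $1$ must be linearly connected when it is not assumed to be doubling.
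\end{remark}

\begin{thebibliography}{MNP}

\bibitem[Bin]{Bing} R.~H. Bing, \emph{A homogeneous indecomposable plane continuum}, Duke Math. J. \textbf{15} (1948).

\bibitem[BJ]{BJ} R.~H. Bing and F.~B. Jones, \emph{Another homogeneous plane continuum}, Trans. Amer. Math. Soc. \textbf{90} (1959).

\bibitem[Bis]{Bi} C.~J. Bishop, \emph{Bi-Lipschitz homogeneous curves in $\R^2$ are quasicircles}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{General topology, Chapters 5--10}, Springer, 1989.

\bibitem[BE]{BE} B.~Brechner and T.~Erkama, \emph{On topologically and quasiconformally homogeneous continua}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{4} (1979).

\bibitem[Ef]{Ef} E.~G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) \textbf{81} (1965).

\bibitem[Er]{Er} T.~Erkama, \emph{Quasiconformally homogeneous curves}, Michigan Math. J. \textbf{24} (1977).

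\bibitem[FH]{FH} D.~M. Freeman and D.~A. Herron, \emph{Bilipschitz homogeneity and inner diameter distance}, J. Anal. Math. \textbf{111} (2010).

\bibitem[Ga]{Ga} D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979).

\bibitem[He]{He} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[HM]{HM} D.~A. Herron and V.~Mayer, \emph{Bi-Lipschitz group actions and homogeneous Jordan curves}, Illinois J. Math. \textbf{43} (1999).

\bibitem[HO]{HO} L.~C. Hoehn and L.~G. Oversteegen, \emph{A complete classification of homogeneous plane continua}, Acta Math. \textbf{216} (2016).

\bibitem[LS]{LS} U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), no.~58.

\bibitem[LD]{LD} E.~Le Donne, \emph{Properties of isometrically homogeneous curves}, arXiv preprint, 2011.

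\bibitem[LR]{LR} E.~Le Donne and T.~Rajala, \emph{Assouad dimension, Nagata dimension, and uniformly close metric tangents}, Indiana Univ. Math. J. \textbf{64} (2015).

\bibitem[Lu]{Lu} J.~Luukkainen, \emph{Assouad dimension: antifractal metrization, porous sets, and homogeneous measures}, J. Korean Math. Soc. \textbf{35} (1998).

\bibitem[MNP]{MNP} P.~MacManus, R.~N\"akki, and B.~Palka, \emph{Quasiconformally homogeneous compacta in the complex plane}, Michigan Math. J. \textbf{45} (1998).

\bibitem[Na]{Na} S.~B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem[TV]{TV} P.~Tukia and J.~V\"ais\"al\"a, \emph{Quasisymmetric embeddings of metric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{5} (1980).

\end{thebibliography}

\end{document}
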